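\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\gen}{\mathsf{GEN}}
\newcommand{\dng}{\mathsf{DNG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\mex}{mex}
\DeclareMathOperator{\nim}{nim}

\begin{document}

\title[Group generation games without structure diagrams]
{Nim-numbers of group generation games\\ without structure diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ernst and Sieben
that lists the nim-numbers of the achievement and avoidance games for
generating finite abelian and dihedral groups. One induction with three
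cases evaluates every position in a family of avoidance games on an
arbitrary finite group. The first two games of this family supply all that
is needed about the achievement game. The same tools show, without a
computer, that the achievement game on a finite group has nim-number at
most $4$.
\end{abstract}

\maketitle

\section{Introduction}

In the games of Anderson and Harary \cite{AH}, two players take turns adding
a new element of a finite group $G$ to a common set. Making this set
generate $G$ wins the achievement game $\gen(G)$, and is forbidden in the
avoidance game $\dng(G)$. The winners were found for abelian groups in
\cite{AH}, and Barnes \cite{Barnes} gave criteria that apply to all finite
groups.

Ernst and Sieben \cite{ES} refined these outcomes to nim-numbers. Their main
theorem is the list of the nim-numbers of both games for all dihedral and
all abelian groups \cite[Corollaries 7.5, 7.10 and 8.16, Proposition
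8.2]{ES}. They also show that $\dng(G)$ always has nim-number $0$, $1$ or
$3$, and that $\gen(G)$ has nim-number $1$ or $2$ when $|G|>1$ is odd. Their
proof sorts positions into structure classes, indexed by intersections of
maximal subgroups, and shows that class and parity determine the nim-number.
It then finds the diagram of classes by a separate induction for each
family of groups. The remaining abelian groups are covered by quoting
\cite{AH,Barnes}.

Benesh, Ernst and Sieben went on to evaluate $\dng(G)$ for all groups
\cite{BESdng}, and $\gen(G)$ for generalized dihedral \cite{BESdih} and
nilpotent groups \cite{BESnil}. These papers rest on the structure theory
of \cite{ES}, and they take the cyclic or dihedral values from there. The
recent paper \cite{LMK} uses the same framework.

Our aim is to prove the theorem of Ernst and Sieben directly from the
definition of a nim-number. We consider the game $\dng_k(G)$ in which the
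common set must remain at least $k$ elements short of generating $G$. For
every $G$ and $k$, its nim-numbers are given by the same table with three
rows. The case $k=1$ is $\dng(G)$, and it also evaluates the positions of
$\gen(G)$ that can be won in one move. The case $k=2$ tells which of the
other positions of $\gen(G)$ have nim-number $0$. After this, no family of
groups needs an induction of its own. We use no structure classes and no
earlier result about either game. The structure diagrams drawn in \cite{ES}
are bypassed, not recovered.

Several ingredients have precedents. The deficiency of a subset comes from
\cite{BESdih}. What we call a $1$-lock is the element in Barnes's criterion
for $\dng(G)$, and the strategy of selecting an involution to fix the parity
is an old one. Barnes also has an outcome criterion for $\gen(G)$, so we
claim no novelty for statements about outcomes; we know his paper through
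the accounts in \cite{ES,BESdng}. For $k=1$, the three pairs of numbers in
our table occur in \cite[Proposition 3.20]{ES}, while \cite{BESdng} contains
the first row and obtains the value $3$ at the starting position from the
same two options that we use. The shift by one in
Proposition~\ref{prop:transfer}(a) is observed for cyclic groups in
\cite[Section 6]{ES}, and part (b) is the standard device of discarding
moves that allow an immediate win. Locked positions for $k=2$ are close to
the rough classes of \cite{BESspec}. The simplification comes from
describing the three rows directly, in a way that works for every $k$ and so
serves both games.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:dng}
and~\ref{sec:gen} treat arbitrary groups and include the two general results
of \cite{ES} mentioned above (Corollary~\ref{cor:dng} and
Proposition~\ref{prop:odd}). The main theorem is proved in
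Sections~\ref{sec:dih} and~\ref{sec:ab} as Theorems~\ref{thm:dih}
and~\ref{thm:ab}; the latter also contains the main result of \cite{BESnil}.
Section~\ref{sec:spec} is a further application. It gives a short proof of
\cite[Conjecture 4.9]{ES}, which was settled in \cite{BESspec} with the help
of a computer enumeration.

\section{Preliminaries}\label{sec:prelim}

All our games are finite and impartial, and a player with no move loses; see
\cite{Siegel} for background. The \emph{nim-number} of a position is the
$\mex$ of the nim-numbers of its options, where $\mex(A)$ is the least
nonnegative integer outside $A$. A game equals $*n$ if its starting position
has nim-number $n$.

Let $G$ be a finite group with identity $e$. Both games start at
$\emptyset$, and a move replaces a set $P\subseteq G$ by $P\cup\{x\}$ for
some $x\in G\setminus P$. In $\gen(G)$, a generating set has no options. In
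$\dng(G)$, moves to generating sets are not allowed. For the trivial group,
$\gen(G)=*0$ and $\dng(G)$ is undefined, so we assume that $G$ is
nontrivial.

The \emph{deficiency} $\delta(P)=\delta_G(P)$ is the least size of a set $Q$
with $\langle P\cup Q\rangle=G$. Thus $d(G):=\delta(\emptyset)$ is the least
number of generators of $G$. We abbreviate $\delta(P\cup\{x\})$ to
$\delta(P,x)$, $\delta(\{g,t\})$ to $\delta(g,t)$, and so on. The deficiency
of $P$ depends only on $\langle P\rangle$. Adding an element lowers it by
$0$ or $1$, and if it is positive, then some element lowers it by $1$.

A set is \emph{even} or \emph{odd} according to its size. By the theorems of
Lagrange and Cauchy, a subgroup is even exactly when it contains an
involution, that is, an element of order $2$. A \emph{pass} from $P$ is a
move that adds an element of $\langle P\rangle\setminus P$. Such an element
exists whenever $P$ and $\langle P\rangle$ have different parities.

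\section{Avoidance games}\label{sec:dng}

For $1\le k\le d(G)$, let $\dng_k(G)$ be the game whose positions are the
sets $P\subseteq G$ with $\delta(P)\ge k$. The options of $P$ are the
positions obtained by adding one new element. We write $\nim_k$ for
nim-numbers in this game. Note that $\dng_1(G)=\dng(G)$.

\begin{defn}
A position $P$ of $\dng_k(G)$ is \emph{locked} if $\delta(P,t)<k$ for every
involution $t\in G$. It is \emph{critical} if it is not locked but has a
locked option. Otherwise it is \emph{free}.
\end{defn}

\begin{lem}\label{lem:kinds}
Let $P$ be a position of $\dng_k(G)$.
\begin{enumerate}
\item[(a)] If $P$ is locked, then so are its options.
\item[(b)] If $\langle P\rangle$ is even, then $P$ is free.
\item[(c)] If $\langle P\rangle$ is odd and $P$ is not locked, then $P$ has
a free option.
\item[(d)] A pass preserves being locked, critical or free.
\end{enumerate}
\end{lem}

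\begin{proof}
(a) Adding an element never raises the deficiency.

(b) Take an involution $t\in\langle P\rangle$. Every position $Q\supseteq P$
has $\delta(Q,t)=\delta(Q)\ge k$, and so is not locked.

(c) Some involution $t$ has $\delta(P,t)\ge k$, and $t\notin P$ because
$\langle P\rangle$ is odd. The option $P\cup\{t\}$ is free by (b).

(d) Whether $P$ is locked depends only on $\langle P\rangle$. So does
whether $P\cup\{x\}$ is a locked position for some $x\in G$, and the
critical positions are those with the second property but not the first.
\end{proof}

\begin{prop}\label{prop:table}
The value of $\nim_k(P)$ is given by the following table.
\[
\begin{array}{l|cc}
 & P\text{ even} & P\text{ odd}\\ \hline
P\text{ locked} & 1 & 0\\
P\text{ critical} & 3 & 2\\
P\text{ free} & 0 & 1
\end{array}
\]
\end{prop}

\begin{proof}
We use downward induction on $|P|$ together with Lemma~\ref{lem:kinds}. The
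options of $P$ have the opposite parity, so their values are read from the
other column.

Let $P$ be locked. Then $\langle P\rangle$ is odd and all options are
locked. If $P$ is odd, no option has value $0$, so $\nim_k(P)=0$. If $P$ is
even, every option has value $0$ and a pass exists, so $\nim_k(P)=1$.

Let $P$ be critical. Then $\langle P\rangle$ is odd, and $P$ has a locked
option and a free option. These have values $0$ and $1$ in some order. If
$P$ is odd, no option has value $2$, so $\nim_k(P)=2$. If $P$ is even, there
is a pass, which has value $2$, and no option has value $3$. So
$\nim_k(P)=3$.

Let $P$ be free, so that no option is locked. If $P$ is even, its options
have values in $\{1,2\}$, so $\nim_k(P)=0$. If $P$ is odd, its options have
values in $\{0,3\}$. One of them is free, by Lemma~\ref{lem:kinds}(c) if
$\langle P\rangle$ is odd and by a pass if $\langle P\rangle$ is even. Hence
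$0$ occurs and $\nim_k(P)=1$.
\end{proof}

We call $g\in G$ a \emph{$k$-lock} if $\{g\}$ is a locked position of
$\dng_k(G)$, that is,
\[
\delta(g)\ge k,\qquad\text{and}\qquad
\delta(g,t)<k\ \text{ for every involution }t\in G.
\]
A $k$-lock has odd order by Lemma~\ref{lem:kinds}(b). The starting position
$\emptyset$ is locked exactly when $e$ is a $k$-lock, and it is free exactly
when $G$ has no $k$-lock.

\begin{cor}\label{cor:dng}
If $|G|$ is odd or $|G|=2$, then $\dng(G)=*1$. For every other group,
$\dng(G)=*3$ if $G$ has a $1$-lock, and $\dng(G)=*0$ if it does not.
\end{cor}

\begin{proof}
The identity is a $1$-lock exactly when every involution generates $G$,
which means that $|G|$ is odd or $|G|=2$. Now apply the table to
$\emptyset$.
\end{proof}

\section{Achievement games}\label{sec:gen}

We write $\nim$, with no subscript, for nim-numbers in $\gen(G)$.

\begin{prop}\label{prop:transfer}
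Let $P\subseteq G$.
\begin{enumerate}
\item[(a)] If $\delta(P)=1$, then $\nim(P)=\nim_1(P)+1$.
\item[(b)] If $\delta(P)\ge2$, then $\nim(P)=0$ if and only if
$\nim_2(P)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts follow by downward induction on $|P|$. In (a), the options of $P$
are its options in $\dng_1(G)$, all of deficiency $1$, together with at
least one generating set. Generating sets have value $0$, and
$\mex(\{0\}\cup\{a+1\mid a\in A\})=\mex(A)+1$. In (b), the options of $P$
are its options in $\dng_2(G)$, possibly together with sets of deficiency
$1$. The latter have nonzero values by (a). So $P$ has an option of value
$0$ in one game exactly when it has one in the other.
\end{proof}

Combining this with Proposition~\ref{prop:table} and
Lemma~\ref{lem:kinds}(b) gives all the values we need.

\begin{cor}\label{cor:gen}
The following hold in $\gen(G)$.
\begin{enumerate}
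\item[(a)] If $G$ is cyclic, then $\nim(\emptyset)=\nim_1(\emptyset)+1$.
Otherwise, $\nim(\emptyset)\ne0$ if and only if $G$ has a $2$-lock.
\item[(b)] If $g$ is a $2$-lock, then $\nim(\{g\})=0$. If $g$ is a $1$-lock
with $\delta(g)=1$, then $\nim(\{g\})=1$.
\item[(c)] If $\delta(P)=1$ and $\langle P\rangle$ is even, then $\nim(P)=1$
for even $P$ and $\nim(P)=2$ for odd $P$.
\end{enumerate}
\end{cor}

\begin{prop}\label{prop:odd}
If $|G|$ is odd, then $\gen(G)=*2$ for $d(G)\le2$ and $\gen(G)=*1$ for
$d(G)\ge3$.
\end{prop}

\begin{proof}
The cyclic case follows from Corollaries~\ref{cor:dng} and~\ref{cor:gen}(a).
Let $d(G)\ge2$. There are no involutions, so by Corollary~\ref{cor:gen}(b)
the option $\{g\}$ of $\emptyset$ has value $0$ if $\delta(g)\ge2$ and value
$1$ if $\delta(g)=1$. The first case occurs for $g=e$. The second occurs for
some $g$ exactly when $d(G)=2$.
\end{proof}

\begin{prop}\label{prop:klein}
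Suppose that $d(G)=2$ and that $\Z_2^2$ is a quotient of $G$. Then
$\gen(G)=*1$ if $G$ has a $2$-lock, and $\gen(G)=*0$ otherwise.
\end{prop}

\begin{proof}
An odd subgroup has trivial image in $\Z_2^2$, and so has deficiency $2$.
Hence Corollary~\ref{cor:gen}(c) applies to every set of deficiency $1$. If
$\delta(g)=1$, then $\{g\}$ has value $2$. If $\delta(g)=2$, then $\{g\}$
has an option of deficiency $1$, and this option has value $1$. In neither
case does $\{g\}$ have value $1$. Thus $\nim(\emptyset)\le1$, and
Corollary~\ref{cor:gen}(a) decides between $0$ and $1$.
\end{proof}

\section{Dihedral groups}\label{sec:dih}

Let $\D_n$ be the dihedral group of order $2n$, and let $R=\langle r\rangle$
be its subgroup of rotations.

\begin{thm}\label{thm:dih}
If $n\ge3$, then
\[
\dng(\D_n)=\begin{cases}
*3, & n\text{ odd}\\
*0, & n\text{ even,}
\end{cases}
\qquad
\gen(\D_n)=\begin{cases}
*3, & n\text{ odd}\\
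*1, & n\equiv2\pmod4\\
*0, & n\equiv0\pmod4.
\end{cases}
\]
\end{thm}

\begin{proof}
Any reflection generates $\D_n$ together with $r$. So $\delta(P)\le1$ if $P$
contains a reflection or generates $R$. On the other hand, a subgroup of
index $m>1$ in $R$ is normal in $\D_n$, and the quotient $\D_m$ is not
cyclic. Thus $d(\D_n)=2$, and $\delta(P)=2$ exactly when $\langle P\rangle$
is a proper subgroup of $R$.

Let $n$ be odd, so that the involutions are the reflections. Each generator
of $R$ is a $1$-lock of deficiency $1$. In particular, $\dng(\D_n)=*3$ by
Corollary~\ref{cor:dng}. Every other rotation, including $e$, is a $2$-lock.
Every reflection has deficiency $1$ and even order. By
Corollary~\ref{cor:gen}(b) and (c), these three kinds of opening move have
values $1$, $0$ and $2$. Hence $\gen(\D_n)=*3$.

Let $n$ be even, so that the involutions are the reflections and
$z:=r^{n/2}$. An element $g$ of odd order generates a proper subgroup of
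$R$. It is not a $1$-lock, since $\langle g,z\rangle\le R$, and so
$\dng(\D_n)=*0$. It is a $2$-lock exactly when $\langle g,z\rangle=R$, that
is, when its order is $n/2$. So a $2$-lock exists exactly when $n/2$ is odd.
Since $\D_n/\langle r^2\rangle\cong\Z_2^2$, Proposition~\ref{prop:klein}
finishes the proof.
\end{proof}

\section{Abelian groups}\label{sec:ab}

Every finite abelian group has the form $G=T\times H$, where $T$ is a
$2$-group and $H$ has odd order. We use only this decomposition, so $T$ and
$H$ need not be abelian.

\begin{lem}\label{lem:ab}
Let $T$ be nontrivial and $1\le k\le d(G)$. Then $G$ has a $k$-lock if and
only if $T\cong\Z_2^k$ and $d(H)\le k$.
\end{lem}

\begin{proof}
Since $|T|$ and $|H|$ are coprime, a set generates $G$ exactly when its
projections generate $T$ and $H$. Every element $g$ of odd order lies in
$H$, and every involution $t$ lies in $T$. Therefore
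\[
\delta(g)=\max\{d(T),\delta_H(g)\},\qquad
\delta(g,t)=\max\{\delta_T(t),\delta_H(g)\}.
\]
As $T$ contains an involution, $g$ is a $k$-lock if and only if
$\delta_H(g)<k$ and
\begin{equation}\label{eq:T}
\delta_T(t)<k\le d(T)\quad\text{for every involution }t\in T.
\end{equation}
Some $g\in H$ satisfies $\delta_H(g)<k$ exactly when $d(H)\le k$.

If $T$ has an element $x$ of order $4$, then the involution $x^2$ lies in
every maximal subgroup of $T$, since these have index $2$. It can thus be
dropped from any generating set, so $\delta_T(x^2)=d(T)$ and \eqref{eq:T}
fails. Otherwise $T\cong\Z_2^m$ for some $m$, and \eqref{eq:T} reads
$m-1<k\le m$.
\end{proof}

\begin{thm}\label{thm:ab}
Let $G=T\times H$ be nontrivial, where $T$ is a $2$-group and $H$ has odd
order. Then
\[
\dng(G)=\begin{cases}
*1, & |G|\text{ odd, or }G\cong\Z_2\\
*3, & G\cong\Z_{4j+2}\text{ with }j\ge1\\
*0, & \text{otherwise,}
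\end{cases}
\]
and
\[
\gen(G)=\begin{cases}
*2, & |G|\text{ odd and }d(G)\le2\\
*1, & |G|\text{ odd and }d(G)\ge3\\
*2, & G\cong\Z_2\\
*1, & G\cong\Z_{4j}\text{ with }j\ge1\\
*4, & G\cong\Z_{4j+2}\text{ with }j\ge1\\
*1, & T\cong\Z_2^2\text{ and }d(H)\le2\\
*0, & \text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ab}, an even $G$ has a $1$-lock exactly when $T\cong\Z_2$
and $H$ is cyclic. So Corollary~\ref{cor:dng} gives $\dng(G)$.

Proposition~\ref{prop:odd} gives $\gen(G)$ for odd $G$, and
Corollary~\ref{cor:gen}(a) gives it for cyclic $G$. Let $G$ be even and not
cyclic. By Corollary~\ref{cor:gen}(a) and Lemma~\ref{lem:ab},
$\gen(G)\ne*0$ exactly when $T\cong\Z_2^2$ and $d(H)\le2$. In that case
$d(G)=\max\{d(T),d(H)\}=2$, so $\gen(G)=*1$ by
Proposition~\ref{prop:klein}.
\end{proof}

For abelian $G$, the number $d(G)$ is called the spread in \cite{ES}, and
$d(H)\le2$ means that $H\cong\Z_a\times\Z_b$ with $a$ and $b$ odd. So these
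are exactly the lists of Ernst and Sieben, and the proof of their theorem is
complete.

\section{Groups of even order}\label{sec:spec}

The same table yields the upper bound of \cite{BESspec}. All five values
occur, as $\D_4$, $\D_6$, $\Z_2$, $\D_3$ and $\Z_6$ show.

\begin{prop}
If $|G|$ is even, then $\gen(G)$ has nim-number at most $4$.
\end{prop}

\begin{proof}
We use Propositions~\ref{prop:table} and~\ref{prop:transfer} throughout.
First we claim that an even position $Q$ with $\delta(Q)\ge2$ cannot have
value $2$. We may assume that $\nim(Q)\ne0$, so that $Q$ is not free in
$\dng_2(G)$. Then $\langle Q\rangle$ is odd, and $Q\cup\{x\}$ is locked in
$\dng_2(G)$ for some $x\in G$; take $x=e$ if $Q$ itself is locked. Choose an
involution $t$. Since $\delta(Q,x,t)\le1$, the odd option $S:=Q\cup\{t\}$ of
$Q$ has deficiency $1$ or $2$.

If $\delta(S)=1$, then $\nim(S)=2$ by Corollary~\ref{cor:gen}(c). Suppose
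that $\delta(S)=2$. The options of $S$ are even and generate even subgroups.
Those of deficiency $1$ have value $1$, and those of deficiency $2$ are free
in $\dng_2(G)$ and so have value $0$. Both kinds exist, the second by a
pass, and again $\nim(S)=2$. So $Q$ has an option of value $2$, which proves
the claim.

It now suffices to show that every odd position $P$ has value at most $3$.
The table gives this if $\delta(P)=1$, and it is trivial if $\delta(P)=0$.
Suppose that $\delta(P)\ge2$ and $\nim(P)>2$. Then $P$ has an option $Q$ of
value $2$. By the claim, $\delta(Q)=1$. Hence $\nim_1(Q)=1$, and the even
position $Q$ is locked in $\dng_1(G)$. For every involution $u$ we therefore
have $\delta(Q,u)=0$, and so $\delta(P,u)\le1$. Thus the odd position $P$ is
locked in $\dng_2(G)$, which gives the contradiction $\nim(P)=0$.
\end{proof}

\section{Further questions}

\begin{enumerate}
\item For noncyclic $G$, the $2$-locks decide whether $\gen(G)=*0$. Do
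similarly simple conditions separate the nonzero values for all finite
groups? A related question is asked in \cite{BESdih}.
\item Is there a counterpart of Proposition~\ref{prop:table} for the winners
of the avoidance game with a prime number $p$ of players, in which elements
of order $p$ replace involutions?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AH}
M.~Anderson and F.~Harary, \emph{Achievement and avoidance games for
generating abelian groups}, Internat. J. Game Theory \textbf{16} (1987),
no.~4, 321--325.

\bibitem{Barnes}
F.~W. Barnes, \emph{Some games of F.~Harary, based on finite groups}, Ars
Combin. \textbf{25} (1988), no.~A, 21--30.

\bibitem{BESdng}
B.~J. Benesh, D.~C. Ernst, and N.~Sieben, \emph{Impartial avoidance games
for generating finite groups}, North-West. Eur. J. Math. \textbf{2} (2016);
arXiv:1506.07105.

\bibitem{BESdih}
B.~J. Benesh, D.~C. Ernst, and N.~Sieben, \emph{Impartial achievement games
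for generating generalized dihedral groups}, Australas. J. Combin.
\textbf{68} (2017); arXiv:1608.00259.

\bibitem{BESnil}
B.~J. Benesh, D.~C. Ernst, and N.~Sieben, \emph{Impartial achievement games
for generating nilpotent groups}, J. Group Theory \textbf{22} (2019), no.~3,
515--527.

\bibitem{BESspec}
B.~J. Benesh, D.~C. Ernst, and N.~Sieben, \emph{The spectrum of nim-values
for achievement games for generating finite groups}, Integers \textbf{23}
(2023), Paper G5.

\bibitem{ES}
D.~C. Ernst and N.~Sieben, \emph{Impartial achievement and avoidance games
for generating finite groups}, Internat. J. Game Theory \textbf{47} (2018),
509--542; arXiv:1407.0784.

\bibitem{LMK}
R.~Lal, Muskan, and V.~Kakkar, \emph{Impartial games on two finite groups},
preprint, 2026, arXiv:2605.24984.

\bibitem{Siegel}
A.~N. Siegel, \emph{Combinatorial game theory}, Graduate Studies in
Mathematics, vol.~146, American Mathematical Society, Providence, RI, 2013.

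\end{thebibliography}

\end{document}
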